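\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\p{\mathbf{p}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\St{\mathcal{S}}
\def\Env{\mathcal{E}}
\def\ii{\mathrm{i}}
\def\d{\mathrm{d}}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\essinf}{ess\,inf}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}
\title{Lower deviations for Branching Processes in Random Environment:\\ the general rate function and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $(Z_n,n\in\N)$ be a supercritical branching process in an i.i.d.\ random environment, and let $\bar L$ be the expected logarithm of the mean offspring number. We study the event $1\le Z_n\le e^{cn}$ for $0<c<\bar L$. Its rate function was found by Bansaye and Berestycki when every individual has a child, and by Bansaye and B\"oinghoff when extinction is possible, in both cases under moment assumptions.

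We prove that this rate function is valid with no assumption beyond supercriticality, whether or not extinction is possible. We then prove the uniform convergence of the conditioned trajectory. This needs no assumption when $c$ exceeds a critical slope $c_*$, or when every individual has a child. Otherwise it needs a condition on catastrophic generations, which an example shows cannot be dropped.

Finally, for a non-lattice environment and under a condition of $N\log N$ type, we give an equivalent of the probability itself. It is of order $n^{-1/2}e^{-n\chi(c)}$ above $c_*$ and of order $e^{-n\chi(c)}$ below $c_*$, where $\chi$ is the rate function, with a Gaussian transition between the two zones. Below $c_*$, the time at which the population takes off satisfies a central limit theorem.
\end{abstract}

\section{Introduction}

An offspring law is a probability measure $p$ on $\N=\{0,1,\dots\}$, and we write $m(p)=\sum_j jp(j)$ for its mean. The environment is a sequence $\Env=(\p_i)_{i\in\N}$ of independent copies of a random offspring law $\p$, whose distribution is called $\mu$. Given $\Env$, the individuals of generation $n$ have independent numbers of children with law $\p_n$. The generation sizes $(Z_n,n\in\N)$ form a Markov chain, the branching process in random environment (BPRE) of Smith and Wilkinson \cite{SW}. We write $\P_z$ when $Z_0=z$.

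Put $m=m(\p)$, $L=\log m$ and $q=1-\p(0)$. Our only standing assumption is that the process is supercritical:
$$0<m<\infty\ \text{ a.s.},\qquad \bar L:=\E(L)\in(0,\infty].$$
As in \cite{BB}, it is called \emph{strongly supercritical} when $\p(0)=0$ a.s. We fix an initial size $k\ge1$ and study the lower deviation probabilities
\begin{equation}\label{E:event}
\P_k(1\le Z_n\le e^{cn}),\qquad 0<c<\bar L .
\end{equation}

For a Galton--Watson process, fine estimates of such probabilities are given in \cite{FW}. In a random environment, two mechanisms compete: the population may remain small for a long time, and the environment may be poorer than usual. Bansaye and Berestycki \cite[Theorem 2]{BB} found the best combination of the two in the strongly supercritical case, assuming that the first two moments of $\p$ are bounded. They obtained the exponential rate $\chi(c)$ of \eqref{E:event} and proved that the conditioned trajectory of $\frac1n\log Z_{[nt]}$ converges uniformly to a broken line.

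Their assumptions have since been weakened. Bansaye and B\"oinghoff \cite{BBo13} allow extinction, using the rate of small positive values studied in \cite{BBo14}. They require a negative moment of $m$, an $N\log N$ condition, and either all the moments of $m/q$ or an almost sure bound on the standardized second moment of $\p$. They also indicate how to obtain finite dimensional convergence of the trajectory. In the strongly supercritical case, Grama, Liu and Miqueu \cite{GLM17}, extending \cite{HL}, derive the rate from the harmonic moments of $Z_n$ and need only one sufficiently high moment of $m$. These papers show that there is a critical slope $c_*$. In the \emph{first zone} $c>c_*$ the rate is that of the environment, and in the \emph{second zone} $c\le c_*$ it is affine in $c$.

Both \cite{BBo13} and \cite{GLM17} raise the question of finer asymptotics. For geometric offspring laws, Denisov \cite{D20,D22} obtained local equivalents in both zones and near their boundary. For general laws satisfying moment assumptions, Shklyaev \cite{Sh} obtained an equivalent in the first zone. We know of no such result for general laws in the second zone. Upper deviations, which we do not consider, are treated in \cite{BK,BBo11,BDy}.

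In this work we first remove all the assumptions from the computation of the rate, with or without extinction. We then prove the convergence of the trajectory under a condition which is automatic in the first zone and in the setting of \cite{BB}. Lastly we give one equivalent of \eqref{E:event} which covers both zones and the transition between them. In the strongly supercritical non-lattice case, this equivalent requires only the Kesten--Stigum condition.

\section{Main results}

Let $S_n=\sum_{i<n}\log m(\p_i)$ be the associated random walk, and define
$$\lambda(r)=\E(m^{-r})\in(0,\infty]\quad(r\ge0),\qquad \psi(c)=\sup_{r\ge0}\{-rc-\log\lambda(r)\}.$$
When $\lambda(r)<\infty$, we denote by $\P^{(r)}$ the law of the BPRE with environment distribution $m(p)^{-r}\mu(\d p)/\lambda(r)$. For $r>0$ in the interior of $\{\lambda<\infty\}$, the mean and variance of $L$ under $\P^{(r)}$ are
$$\theta(r)=-\lambda'(r)/\lambda(r),\qquad \sigma(r)^2=-\theta'(r),$$
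and $\psi(\theta(r))=-r\theta(r)-\log\lambda(r)$.

We use two classical facts. Cram\'er's theorem \cite[Theorem 2.2.3]{DZ}, which needs no moment, gives $\liminf\frac1n\log\P(S_n/n\in O)\ge-\psi(c)$ if $c\le\bar L$ and $O$ is an open set containing $c$. Next, call $L$ non-lattice if it is not supported by a set of the form $\alpha+h\mathbb Z$. In that case Petrov's theorem \cite{Pe} gives
\begin{equation}\label{E:petrov}
\P(S_n\le n\theta(r))\sim\frac{e^{-n\psi(\theta(r))}}{r\sigma(r)\sqrt{2\pi n}},
\end{equation}
locally uniformly for $r>0$ in the interior of $\{\lambda<\infty\}$. If $L$ is lattice and not constant, \eqref{E:petrov} holds with $\asymp$, meaning that the ratio of the two sides stays between two positive constants for large $n$.

Following a poor environment always gives a lower bound on \eqref{E:event}. The next statement is a version of \cite[Proposition 1]{BB} which includes survival and needs no moment.

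\begin{Prop}\label{P:lower}
For all $z\ge1$ and $0<c'<c$,
$$\limsup_{n\to\infty}-\frac1n\log\P_z(1\le Z_n\le e^{cn})\le\psi(c').$$
\end{Prop}

\subsection{The rate function for general BPRE}

Let
$$j_0=\inf\{j\ge1:\ \P(\p(0)>0,\ \p(j)>0)>0\},$$
so that $j_0=\infty$ exactly in the strongly supercritical case. Under $\P_z$, either $Z_1=0$ or $Z_1\ge\min(z,j_0)$. Hence, until it dies, the chain stays in
$$\St=\{z\in\N:\ z\ge\min(k,j_0)\}.$$
If $j_0<\infty$, then $\P_z(Z_1=j_0)>0$ for every $z\ge1$, and supermultiplicativity allows us to define
$$\gamma_0=\lim_{n\to\infty}\P_{j_0}(Z_n=j_0)^{1/n}=\sup_{n\ge1}\P_{j_0}(Z_n=j_0)^{1/n}.$$
Put $\gamma_0=0$ if $j_0=\infty$, and
$$\gamma=\max\{\gamma_0,\E(\p(1)^k)\},\qquad \varrho=-\log\gamma,\qquad M(r)=\max\{\gamma,\lambda(r)\}.$$
The number $\varrho\in[0,\infty]$ is the cost per generation of remaining positive and bounded, as in \cite{BBo14}. The function introduced in \cite{BB,BBo13} is, for $c>0$ and with $0\cdot\infty=0$,
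\begin{equation}\label{E:chi}
\chi(c)=\inf_{t\in[0,1)}\Big\{t\varrho+(1-t)\psi\Big(\frac c{1-t}\Big)\Big\}=\sup_{r\ge0}\{-rc-\log M(r)\}.
\end{equation}
The second equality is checked in Section \ref{S:chi}.

\begin{Thm}\label{T:rate}
For every supercritical BPRE, every $k\ge1$ and every $c\in(0,\bar L)$,
$$-\frac1n\log\P_k(1\le Z_n\le e^{cn})\ \stackrel{n\to\infty}{\longrightarrow}\ \chi(c),$$
with the only possible exception of $c=\essinf L$ when $\gamma=0$.
\end{Thm}

The exception is the point where $\chi$ jumps to $\infty$, and it is needed. If $\p$ takes the two values $\delta_2$ and $\delta_3$, with $k=2$ and $c=\log2$, the event is empty although $\chi(c)<\infty$.

Here is the idea of the proof. Without moment assumptions, a large population may fall far behind $e^{S_n}$ at a moderate cost, since $m$ may be carried by huge families which never appear. We do not try to exclude such falls. A population which has fallen can climb back, and its path then contains a loop. Loops cost at least $\varrho$ per generation, so the effect of the falls is already included in $\varrho$. Lemma \ref{L:key} makes this precise, uniformly in the height of the loop.

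\subsection{The conditioned trajectory}

With $\sup\emptyset=0$, define
$$r_*=\sup\{r\ge0:\ \lambda\text{ is strictly decreasing on }[0,r]\text{ and }\lambda(r)>\gamma\}.$$
Let $c_*=\lim_{r\uparrow r_*}\theta(r)\ge0$, with $c_*=\bar L$ if $r_*=0$. For $c\in(c_*,\bar L)$, let $r_c\in(0,r_*)$ be the solution of $\theta(r)=c$. For $0\le c\le c_*$, put $r_c=r_*$. Then
\begin{equation}\label{E:chi2}
\chi(c)=-r_cc-\log\lambda(r_c)\qquad\text{whenever }r_c<\infty .
\end{equation}
The limiting path is
$$f_c(t)=v_c\,(t-t_c)_+,\qquad\text{where}\quad v_c=\max(c,c_*),\quad t_c=1-c/v_c .$$
To measure how easily a large population collapses in one generation, we set
$$H_n(z,r)=\E_z\big((z/Z_n)^r;\,Z_n>0\big),\qquad R=\sup\Big\{r\ge0:\ \sup_{z\ge1}H_1(z,r)<\infty\Big\}.$$

\begin{Thm}\label{T:path}
\begin{itemize}
\item[(a)] We always have $R\ge r_*$. Moreover $R\ge s$ whenever $\E(q^{-s})<\infty$.
\item[(b)] Let $c\in(0,\bar L)$ satisfy $r_c<R$. Then for every $\epsilon>0$,
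$$\P_k\Big(\sup_{t\in[0,1]}\Big|\frac1n\log Z_{[nt]}-f_c(t)\Big|>\epsilon\ \Big|\ 1\le Z_n\le e^{cn}\Big)$$
tends to $0$ exponentially fast.
\end{itemize}
\end{Thm}

By (a), the condition $r_c<R$ always holds in the first zone. In the strongly supercritical case $R=\infty$, so it holds for every $c$ if $\gamma>0$, and for every $c>\essinf L$ if $\gamma=0$. These are the cases for which \cite[Theorem 2]{BB} describes the trajectory, and the moment hypothesis of that theorem can therefore be deleted. When $r_c=R$ the conclusion may fail, see Section \ref{S:geo}.

\subsection{Exact asymptotics}

Let $\xi=Z_1/m(\p_0)$ and $q_0=1-\p_0(0)$. For $s>0$ consider the condition
\begin{equation}\tag{$\K_s$}
\E_1\big(q_0^{-s}\,\xi\log(2+\xi)\big)<\infty .
\end{equation}
It implies $\E(q^{-s})<\infty$, hence $R\ge s$. In the strongly supercritical case it does not depend on $s$, and it follows from the Kesten--Stigum condition $\E_1(\xi\log Z_1)<\infty$.

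We call $k$ \emph{regular} if $j_0=\infty$ or if the chain can reach $k$ from $j_0$. This is the restriction on the initial state made in \cite{BBo13}. Define
$$u_n=\P_k(Z_n=k),\qquad T=\inf\{n\ge1:Z_n=k\},\qquad \tau_n=\max\{j\le n:Z_j=k\},$$
$$\A_n=\{Z_n>0,\ T>n\},\qquad \phi_n(r)=\E_k(Z_n^{-r};\A_n).$$
The time $\tau_n$ is the take-off time. We write $\Phi$ for the standard normal distribution function.

\begin{Thm}\label{T:exact}
Let $x_n\to\infty$ with $x_n/n\to c\in[0,\bar L)$. Assume that $L$ is non-lattice and that $(\K_s)$ holds for some $s>r_c$. If $c\le c_*$, assume also that $c_*>0$ and that $k$ is regular. Put $r=r_c$ and $\sigma=\sigma(r)$. Then $\kappa=\lim_n\lambda(r)^{-n}\phi_n(r)$ exists in $(0,\infty)$, and
\begin{equation}\label{E:main}
\P_k(1\le Z_n\le e^{x_n})\ \sim\ \kappa\sum_{j=0}^nu_j\,\P(S_{n-j}\le x_n).
\end{equation}
More explicitly:
\begin{itemize}
\item[(a)] If $c>c_*$, then $U=\sum_{j\ge0}u_j\lambda(r)^{-j}$ is finite and
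$$\P_k(1\le Z_n\le e^{x_n})\sim\frac{\kappa U}{r\sigma\sqrt{2\pi n}}\,e^{-n\psi(x_n/n)}.$$
Given $1\le Z_n\le e^{x_n}$, the law of $\tau_n$ converges to $(u_j\lambda(r)^{-j}/U)_{j\ge0}$.
\item[(b)] If $c\le c_*$, then $u_n\sim a\gamma^n$, where $1/a=\E_k(T\gamma^{-T};T<\infty)\in(0,\infty)$. If moreover $(c_*n-x_n)/(\sigma\sqrt n)\to y\in(-\infty,\infty]$, then
$$\P_k(1\le Z_n\le e^{x_n})\sim\frac{a\kappa}{r_*c_*}\,\Phi(y)\,\gamma^ne^{r_*x_n}.$$
Given $1\le Z_n\le e^{x_n}$, the variable
$$\frac{\tau_n-(n-x_n/c_*)}{\sigma\sqrt{x_n/c_*^3}}$$
converges in law to a standard normal variable conditioned to exceed $-y$.
\end{itemize}
If $L$ is lattice and not constant, the three equivalents of $\P_k(1\le Z_n\le e^{x_n})$ hold with $\asymp$ in place of $\sim$.
\end{Thm}

For $x_n=cn$, the product $e^{n\chi(c)}\P_k(1\le Z_n\le e^{cn})$ thus has the same positive limit for all $c<c_*$, half of this limit at $c=c_*$, and is of order $n^{-1/2}$ for $c>c_*$. Part (b) also covers subexponential thresholds, by taking $c=0$. In the strongly supercritical case the constants are
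\begin{equation}\label{E:const}
u_j=\gamma^j,\qquad a=1,\qquad\kappa=\E_k^{(r)}(W^{-r};Z_1>k),\qquad W=\lim_ne^{-S_n}Z_n .
\end{equation}
We do not identify the prefactor in the lattice case, and we give no general description of the conditioned process in the second zone when $r_*=R$.

\medskip

Section \ref{S:ex} discusses the hypotheses on two examples. Proposition \ref{P:lower} is proved in Section \ref{S:lower}. Section \ref{S:key} contains the key lemmas. Theorems \ref{T:rate} and \ref{T:path} are deduced from them in Section \ref{S:proof}, and Theorem \ref{T:exact} in Section \ref{S:exact}. The letter $C$ denotes a finite constant which may change from line to line.

\section{Two examples: the role of the hypotheses}\label{S:ex}

\subsection{Geometric laws with rare catastrophes}\label{S:geo}

We show that the strict inequalities $r_c<R$ and $s>r_c$ in Theorems \ref{T:path} and \ref{T:exact} cannot be replaced by equalities. Take $k=1$ and $\p(j)=m^j/(1+m)^{j+1}$ for $j\ge0$, where $L=\log m$ has a density proportional to $e^{u/2}(2-u)^{-4}$ on $(-\infty,1]$. Then $\lambda(r)<\infty$ exactly for $r\le1/2$. Under $\tilde\P=\P^{(1/2)}$, the variable $L$ has density $3(2-u)^{-4}$, mean $1/2$ and finite variance.

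Put $V_n=\sum_{i=0}^ne^{-S_i}\ge1$. Composing the generating functions shows that, given $\Env$, the variable $Z_n$ is positive with probability $1/V_n$, and is then geometric on $\{1,2,\dots\}$ with mean $e^{S_n}V_n$. Hence
\begin{equation}\label{E:geo}
\P(1\le Z_n\le y\mid\Env)\le\min(1,\ e^{S_n},\ ye^{-S_n}).
\end{equation}
In particular $\P(Z_n=1)\le\lambda(1/2)^n$, so that $\gamma\le\lambda(1/2)$ and $r_*=c_*=1/2$. Condition $(\K_{1/2})$ holds, because $q\ge m/(1+e)$ and, by Jensen's inequality,
$$\E(\xi\log(2+\xi)\mid\Env)\le\log(2+\E(\xi^2\mid\Env))=\log(4+e^{-S_1}).$$
Lemma \ref{L:harm} below gives $R=1/2$.

Fix $c\in(0,1/2)$ and let $B_n=\{1\le Z_n\le e^{cn}\}$. For any event $D$ depending on the first $n$ generations,
\begin{equation}\label{E:geo2}
e^{n\chi(c)}\P(D\cap B_n)=\tilde\E\big(e^{(S_n-cn)/2}\,\P(D\cap B_n\mid\Env)\big).
\end{equation}
By \eqref{E:geo}, $e^{n\chi(c)}\P(B_n)\le\tilde\E(e^{-|S_n-cn|/2})\to0$. So \emph{the equivalent of Theorem \ref{T:exact} (b) fails}.

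For $A$ and $n$ large, the event $\{V_{n-1}\le A,\ S_{n-1}\ge cn\}$ has $\tilde\P$-probability at least $1/2$. On this event, the last step brings $S_n$ into $[cn-1,cn]$ with probability at least $3(n+3)^{-4}$, and $\P(B_n\mid\Env)$ is then bounded below by a positive constant. Thus $e^{n\chi(c)}\P(B_n)\ge n^{-4}/C$.

Now let $\epsilon=t_c/100$ and $D=\{1\le Z_i\le e^{\epsilon n}\text{ for all }i\le t_cn\}$. By \eqref{E:geo}, $\P(D\mid\Env)\le e^{-\epsilon n}$ unless $S$ stays in $[-\epsilon n,2\epsilon n]$ up to time $t_cn$. In the latter case, the increments of $S$ over ten disjoint blocks of length $[t_cn/10]$ are all at most $3\epsilon n$. Chebyshev's inequality then gives $\tilde\P(D)=O(n^{-10})$. Since
$$\P(D\cap B_n\mid\Env)\le\P(D\mid\Env)^{1/2}e^{(cn-S_n)/2},$$
the quantity \eqref{E:geo2} is at most $\tilde\P(D)^{1/2}=O(n^{-5})$. Therefore $\P(D\mid B_n)\to0$, and \emph{the conditioned trajectory does not converge to $f_c$}.

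\subsection{Laws with an infinite $N\log N$ moment}

Suppose that the process is strongly supercritical, that $m$ is bounded and that $L$ is non-lattice. Then $(\K_s)$ reduces to $\E_1(Z_1\log Z_1)<\infty$. We claim that this is \emph{necessary} for Theorem \ref{T:exact} (a): if it fails, then for $c\in(c_*,\bar L)$,
$$\P_k(Z_n\le e^{cn})/\P(S_n\le cn)\longrightarrow\infty .$$
Fix $j$ and put $r=r_c$. Given $\Env$ and $Z_j$, Markov's inequality shows that $Z_n\le2Z_je^{S_n-S_j}$ with probability at least $1/2$. By \eqref{E:petrov}, for fixed $y$,
$$\P(S_{n-j}\le cn-y)/\P(S_n\le cn)\to e^{-ry}\lambda(r)^{-j}.$$
By Fatou's lemma, the lower limit of our ratio is therefore at least
$$2^{-1-r}\lambda(r)^{-j}\E_k(Z_j^{-r})=2^{-1-r}\E_k^{(r)}\big((e^{-S_j}Z_j)^{-r}\big).$$
Tanny's theorem \cite{Ta} states that, in an i.i.d.\ environment with $0<\bar L<\infty$ and $\E_1(\xi\log^+Z_1)=\infty$, we have $e^{-S_j}Z_j\to0$ a.s. It applies under $\P^{(r)}$, and the claim follows on letting $j\to\infty$.

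\section{Proof of Proposition \ref{P:lower}}\label{S:lower}

Given $\Env$, the variable $Z_\ell$ is a sum of $Z_0$ i.i.d.\ variables with mean $e^{S_\ell}$. By the law of large numbers, for each fixed $\ell$,
\begin{equation}\label{E:lln}
\text{the law of $Z_\ell/z$ under $\P_z$ converges weakly to that of $e^{S_\ell}$ as $z\to\infty$.}
\end{equation}
This is the only comparison between $Z$ and $S$ used for Theorem \ref{T:rate}.

\begin{proof}[Proof of Proposition \ref{P:lower}]
We may assume $\psi(c')<\infty$. Let $c''\in(c',c)$ and $\epsilon>0$. Cram\'er's theorem at the point $\min(c',\bar L)$ provides $\ell$ such that
$$\P(0<S_\ell<c''\ell)>\alpha:=e^{-\ell(\psi(c')+\epsilon)}.$$
By \eqref{E:lln}, there is $N$ such that $\P_y(y<Z_\ell<ye^{c''\ell})\ge\alpha$ for all $y\ge N$.

Since $\P(m>1)>0$, we have $\P_y(Z_1\ge2y)>0$ for every $y\ge1$. So for each $j\in[N,N+\ell)$ there is a state $y_j\ge N$ with $\P_z(Z_j=y_j)>0$. Write $n=j+i\ell$ with $j$ in this range. The Markov property gives
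$$\P_z(1\le Z_n\le y_je^{c''n})\ge\P_z(Z_j=y_j)\,\alpha^i .$$
As $y_je^{c''n}\le e^{cn}$ for large $n$, it remains to let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Key lemmas}\label{S:key}

\subsection{The function $\chi$}\label{S:chi}

If $\gamma=0$, both expressions in \eqref{E:chi} equal $\psi(c)$. If $\gamma>0$, consider
$$(t,r)\mapsto-rc+t\varrho-(1-t)\log\lambda(r)\qquad\text{on }[0,1]\times\{\lambda<\infty\}.$$
This function is continuous, affine in $t$ and concave in $r$, so the minimax theorem allows us to exchange $\min_t$ and $\sup_r$. Its minimum in $t$ is $-rc-\log M(r)$. Its supremum in $r$ is $t\varrho+(1-t)\psi(c/(1-t))$ for $t<1$. For $t=1$ the supremum is $\varrho$, which is the limit of the previous expression as $t\uparrow1$. This proves \eqref{E:chi}.

In particular $\chi$ is convex. It is finite on $(0,\infty)$ if $\gamma>0$. If $\gamma=0$, it is finite above $\essinf L$ and infinite below. So $\chi$ is continuous on $(0,\infty)$, as a function with values in $[0,\infty]$, except possibly at the point excluded in Theorem \ref{T:rate}.

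Finally, $M=\lambda$ on $[0,r_*]$, and if $r_*<\infty$ the convexity of $\lambda$ gives $M(r)\ge\lambda(r_*)$ for $r>r_*$. On $(0,r_*)$, the derivative of $-rc-\log\lambda(r)$ is $\theta(r)-c$. This proves \eqref{E:chi2}.

\subsection{The cost of not growing}

The point of the next lemma is its uniformity in the initial size.

\begin{Lem}\label{L:key}
Let $\beta>\gamma$, $N\ge1$, and let $r=0$ or $r\in(0,r_*)$. There is $C$ such that for all $n\ge0$, $z\in\St$ and $1\le y\le\max(z,N)$,
$$\P_z(1\le Z_n\le y)\le C\beta^n(y/z)^r .$$
\end{Lem}

\begin{proof}
If $\gamma=1$, then $r=0$ and there is nothing to prove. Otherwise $\gamma<\lambda(r)$, and we may assume $\beta<\lambda(r)$.

\medskip\noindent\emph{The case $z\ge j_0$.} For $z\ge j_0$ consider the Green function
$$h(z)=\sum_{n\ge0}\beta^{-n}\P_z(Z_n=j_0)>0 .$$
We have $h(j_0)<\infty$, and by the Markov property
\begin{equation}\label{E:super}
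\E_z(h(Z_n);Z_n>0)\le\beta^nh(z).
\end{equation}

Let $j_0\le w\le z$, start from $z$ ancestors and condition on $Z_n=j_0$. By symmetry, with probability at least $w/z$, one of the first $w$ ancestors has descendants in generation $n$. These $w$ ancestors then have between $1$ and $j_0$ descendants, hence exactly $j_0$, since a process started from $w\ge j_0$ never visits $[1,j_0)$. Therefore $h(w)\ge(w/z)h(z)$. In particular $h$ is finite, and $g(z)=z^rh(z)$ satisfies
\begin{equation}\label{E:exch}
g(w)\ge(w/z)^{1+r}g(z)\qquad(j_0\le w\le z).
\end{equation}
We now improve this to
\begin{equation}\label{E:mono}
g(w)\ge g(z)/C\qquad(j_0\le w\le z).
\end{equation}
The walk $S$ drifts to $+\infty$ under $\P^{(r)}$. We can therefore choose $\ell\ge1$, and then $A>2$, such that
$$\E(e^{-rS_\ell};\,2<e^{S_\ell}<A)=\lambda(r)^\ell\,\P^{(r)}(2<e^{S_\ell}<A)>\beta^\ell .$$
By \eqref{E:lln}, there is $N_1\ge j_0$ such that $\E_w((w/Z_\ell)^r;\,2w<Z_\ell<Aw)\ge\beta^\ell$ for all $w\ge N_1$. For such $w$, \eqref{E:super} gives
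$$g(w)\ge\beta^{-\ell}\,\E_w\big((w/Z_\ell)^rg(Z_\ell);\,2w<Z_\ell<Aw\big)\ge\min_{2w<w'<Aw}g(w').$$
Let $N_1\le w\le z$, and apply this inequality repeatedly as long as the current point is below $z/A$. We end at some $w'\in[z/A,z]$ with $g(w)\ge g(w')$, and $g(w')\ge A^{-1-r}g(z)$ by \eqref{E:exch}. If $w<N_1$, we first use \eqref{E:exch} to get $g(w)\ge N_1^{-1-r}g(\min(z,N_1))$. This proves \eqref{E:mono}.

After enlarging $C$, \eqref{E:mono} holds for $j_0\le w\le\max(z,N)$, since this adds finitely many pairs. Hence $h(w)\ge(z/y)^rh(z)/C$ for $j_0\le w\le y$, and the lemma follows from \eqref{E:super} and Markov's inequality.

\medskip\noindent\emph{The case $k\le z<j_0$.} While the chain remains in $[1,j_0)$ it cannot decrease, and at a state $w$ it stays put with probability $\E(\p(1)^w)\le\gamma$. Fix $\beta_1\in(\gamma,\beta)$. For fixed $d$, the probability of making $n$ steps inside $[1,j_0)$ with at most $d$ jumps is at most
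\begin{equation}\label{E:jumps}
\sum_{i\le \min(d,n)}\binom ni\gamma^{n-i}\le C\beta_1^n .
\end{equation}
If $j_0=\infty$, the probability in the lemma vanishes for $y<z$, and for $y\ge z$ we apply \eqref{E:jumps} with $d=N$.

If $j_0<\infty$, let $\zeta$ be the exit time from $[1,j_0)$. By \eqref{E:jumps}, $\P_z(\zeta\ge i)\le C\beta_1^i$. The first case with $r=0$, applied at time $\zeta$, gives
$$\P_z\big(1\le Z_n\le\max(N,j_0)\big)\le C\beta_1^n+C\sum_{i\le n}\beta_1^i\beta^{n-i}\le C\beta^n .$$
This is enough, because $(y/z)^r\ge j_0^{-r}$.
\end{proof}

Since $u_j^d\le u_{jd}$ for all $d$, the lemma also gives
\begin{equation}\label{E:u}
u_j\le\gamma^j\qquad(j\ge0).
\end{equation}

\subsection{The cost of growing slowly}

\begin{Lem}\label{L:slow}
Let $r\ge0$ and $\beta>M(r)$. There is $C$ such that for all $n\ge0$, $z\in\St$ and $y\ge z$,
$$\P_z(1\le Z_n\le y)\le C\beta^n(y/z)^r .$$
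\end{Lem}

\begin{proof}
We may assume $\beta<1$. Fix $\beta_1\in(M(r),\beta)$. By Lemma \ref{L:key},
\begin{equation}\label{E:C1}
\P_z(1\le Z_n\le z)\le C_1\beta_1^n\qquad(z\in\St,\ n\ge0).
\end{equation}
For $\ell\ge1$ let $\zeta=\inf\{i\ge\ell:Z_i\ge Z_0\}$. If $\zeta=i>\ell$, then $1\le Z_{i-1}<Z_0$. Hence $\sup_{z\in\St}\E_z(\beta^{-\zeta};\zeta<\infty)<\infty$, and
$$\E_z\big(\beta^{-\zeta}(z/Z_\zeta)^r;\zeta<\infty\big)\le\beta^{-\ell}\,\E_z\big(\max(1,Z_\ell/z)^{-r}\big)+C_1\sum_{i>\ell}\beta^{-i}\beta_1^{i-1}.$$
By \eqref{E:lln}, as $z\to\infty$ the first term on the right has a limit which is at most $(\lambda(r)/\beta)^\ell$. We fix $\ell$, and then $N\in\St$, so that the right-hand side is at most $1/2$ for all $z\ge N$. Put
$$K_n=\max_{i\le n}\ \sup_{y\ge z\ge N}\ \beta^{-i}(z/y)^r\,\P_z(1\le Z_i\le y)\le\beta^{-n}.$$
For $w\ge N$, $i<n$ and any $y\ge1$, we have
\begin{equation}\label{E:both}
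\P_w(1\le Z_i\le y)\le\beta^i\big(K_{n-1}(y/w)^r+C_1\big),
\end{equation}
by the definition of $K_{n-1}$ if $y\ge w$ and by \eqref{E:C1} otherwise.

Let $n\ge\ell$ and $y\ge z\ge N$. On $\{\zeta>n\}$ we use \eqref{E:C1}, and on $\{\zeta\le n\}$ we use \eqref{E:both} at time $\zeta$. This gives
\begin{align*}
\P_z(1\le Z_n\le y)&\le C_1\beta^n+\beta^n\,\E_z\Big(\beta^{-\zeta}\big(K_{n-1}(y/Z_\zeta)^r+C_1\big);\zeta\le n\Big)\\
&\le\beta^n(y/z)^r(C_2+K_{n-1}/2),
\end{align*}
where $C_2$ does not depend on $n,y,z$. Thus $K_n\le\max(K_{n-1},C_2+K_{n-1}/2)$, and $(K_n)$ is bounded. This is the result for $z\ge N$.

For $z<N$, let $\zeta'$ be the hitting time of $[N,\infty)$. By Lemma \ref{L:key}, both $\P_z(\zeta'=i)$ and $\P_z(\zeta'>i,Z_i>0)$ are at most $C\beta_1^i$. We conclude by applying \eqref{E:both} at time $\zeta'$ and summing over its values.
\end{proof}

\subsection{Harmonic moments}

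Negative powers of $Z_{n+1}/Z_n$ were already used to control large populations in \cite{BB,BBo13}. Lemma \ref{L:key} shows that those of order less than $r_*$ are always available.

\begin{Lem}\label{L:harm}
\begin{itemize}
\item[(i)] We have $R\ge r_*$. If $\E(q^{-s})<\infty$, then $\sup_zH_1(z,s)<\infty$.
\item[(ii)] Let $0<r<R$. Then $\lambda(r)<\infty$. For every $\beta>\lambda(r)$ and every large enough $N$, we have, for all $z\ge1$ and $n\ge0$,
\begin{gather}
\E_z(Z_1^{-r};Z_1>0)\le\beta z^{-r}+\ind_{\{z\le N\}},\label{E:drift}\\
\E_z\big((z/Z_n)^r;\ Z_0,\dots,Z_{n-1}>N,\ Z_n>0\big)\le\beta^n.\label{E:high}
\end{gather}
\item[(iii)] If $0<r<R$ and $\beta>M(r)$, then $\sup_{z\in\St}H_n(z,r)\le C\beta^n$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) For $r<r_*$, Lemma \ref{L:key} with $n=1$ gives $\P_z(1\le Z_1\le z/u)\le Cu^{-r}$ for all $u\ge1$ and $z\in\St$. As only finitely many states lie outside $\St$, we get $R\ge r_*$.

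Given $\p_0$, the variable $Z_1$ dominates a binomial variable with parameters $z$ and $q_0$. By Chernoff's bound, $\P_z(Z_1<zq_0/2\mid\p_0)\le e^{-zq_0/8}\le C(zq_0)^{-s}$. So for $0\le r\le s$,
\begin{equation}\label{E:bin}
\E_z\big((z/Z_1)^r;\,0<Z_1<zq_0/2\ \big|\ \p_0\big)\le Cz^{r-s}q_0^{-s}.
\end{equation}
Taking $r=s$ gives $H_1(z,s)\le(C+2^s)\E(q^{-s})$.

(ii) As $r<R$, the variables $(z/Z_1)^r\ind_{\{Z_1>0\}}$ under $\P_z$ are uniformly integrable. By \eqref{E:lln}, $H_1(z,r)\to\lambda(r)<\infty$. So $H_1(z,r)\le\beta$ for $z>N$ if $N$ is large, and both inequalities follow.

(iii) Apply (ii) with some $\beta_1\in(M(r),\beta)$. By \eqref{E:drift},
$$\E_z(Z_{n+1}^{-r};Z_{n+1}>0)\le\beta_1\E_z(Z_n^{-r};Z_n>0)+\P_z(1\le Z_n\le N).$$
The last term is at most $C\beta^n$ by Lemma \ref{L:key}, which gives the bound for $z\le N$. For $z>N$, we decompose at the first visit to $[1,N]$ and use \eqref{E:high}:
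$$H_n(z,r)\le\beta_1^n+C\sum_{i\le n}\beta_1^i\beta^{n-i}\le C\beta^n .\qedhere$$
\end{proof}

\subsection{The cost of avoiding the initial state}

By Lemma \ref{L:harm} (iii), the property
\begin{equation}\label{E:rbar}
\theta(r)>0\quad\text{and}\quad\limsup_{n\to\infty}\phi_n(r)^{1/n}\le\lambda(r)\qquad\text{for all }r\in(0,\bar r)
\end{equation}
always holds with $\bar r=r_*$. In the second zone we need it slightly beyond $r_*$. The argument for $j_0<\infty$ follows Vere-Jones' theory of $R$-positive matrices, see \cite[Chapter 6]{Se}. The equivalent of $u_n$ which it gives was known for linear fractional laws \cite{Bo}.

\begin{Lem}\label{L:gap}
Assume $c_*>0$ and $r_*<R$. Then $0<\lambda(r_*)=\gamma<1$, so that $r_*>0$. If moreover $k$ is regular, then $u_n\sim a\gamma^n$ with $a$ as in Theorem \ref{T:exact}, and \eqref{E:rbar} holds for some $\bar r\in(r_*,R)$.
\end{Lem}

\begin{proof}
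The function $\lambda$ is finite on $[0,R)$ and its right derivative at $r_*$ is negative. So it is still strictly decreasing a little beyond $r_*$, and the definition of $r_*$ forces $\lambda(r_*)=\gamma$.

Let $k$ be regular. We shall find $\gamma'<\gamma$ such that
\begin{equation}\label{E:gap}
\P_k(Z_n\le N,\A_n)=O(\gamma'^n)\qquad\text{for every }N.
\end{equation}
This implies \eqref{E:rbar} for any $\bar r\in(r_*,R)$ with $\theta(\bar r)>0$ and $\lambda(\bar r)>\gamma'$. Indeed, for $0<r<R$, $\beta>\lambda(r)$ and $N$ large, \eqref{E:drift} gives
\begin{equation}\label{E:rec}
\phi_{n+1}(r)\le\beta\phi_n(r)+\P_k(Z_n\le N,\A_n).
\end{equation}

\medskip\noindent\emph{The case $j_0=\infty$.} Here $\gamma=\E(\p(1)^k)<1$, $u_n=\gamma^n$, $T\in\{1,\infty\}$ and $a=1$. We have $\E(\p(1)^{k+1})<\gamma$. Otherwise $\p(1)\in\{0,1\}$ a.s., and we would get $\gamma=\P(m=1)<\lambda(r_*)$. On $\A_n$ the chain is above $k$ from time $1$ on. Counting jumps as in \eqref{E:jumps} gives \eqref{E:gap} for any $\gamma'>\E(\p(1)^{k+1})$.

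\medskip\noindent\emph{The case $j_0<\infty$.} The positive states which can be reached from $j_0$ form an irreducible aperiodic class containing $k$. As $k\ge j_0$, we have $\E(\p(1)^k)\le\P_{j_0}(Z_1=j_0)\le\gamma_0$. Thus $\gamma=\gamma_0=\lim u_n^{1/n}$.

Choose $r\in(r_*,R)$ and $\beta_0$ with $\lambda(r)<\beta_0<\gamma$. Take $N_0\ge k$ for which Lemma \ref{L:harm} (ii) holds with $\beta_0$. Let $F$ be the set of states of the class which are at most $N_0$, and let $\zeta=\inf\{n\ge1:Z_n\in F\}$. By \eqref{E:high}, $\P_i(\zeta=n)\le N_0^r\beta_0^{n-1}$ for $i\in F$. So the irreducible matrix
$$Q_\beta(i,j)=\E_i(\beta^{-\zeta};\,\zeta<\infty,\ Z_\zeta=j),\qquad i,j\in F,$$
is finite and continuous in $\beta>\beta_0$. For $\beta>\gamma$,
$$\sum_{d\ge0}Q_\beta^d(k,k)=\sum_{n\ge0}\beta^{-n}u_n<\infty .$$
Hence the spectral radius of $Q_\beta$ is at most $1$, and by continuity so is that of $Q_\gamma$.

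Let $\tilde Q_\beta$ be $Q_\beta$ with column $k$ replaced by zeros. By the Perron--Frobenius theorem \cite[Theorem 1.5]{Se}, decreasing an entry of an irreducible nonnegative matrix strictly decreases its spectral radius. So $\tilde Q_\gamma$ has spectral radius less than $1$, and so does $\tilde Q_{\gamma'}$ for some $\gamma'\in(\beta_0,\gamma)$. Therefore
$$\sum_{n\ge0}\gamma'^{-n}\P_k(Z_n\le N_0,\A_n)=\sum_{d\ge0}\sum_{j\in F}\tilde Q_{\gamma'}^d(k,j)<\infty .$$
By \eqref{E:rec}, $\phi_n(r)=O(\gamma'^n)$, and \eqref{E:gap} follows from Markov's inequality.

We also have $\P_k(T=n+1)\le k^r\phi_n(r)\sup_zH_1(z,r)=O(\gamma'^n)$. So $\Gamma(x)=\E_k(x^T;T<\infty)$ is finite beyond $x=1/\gamma$. The series $\sum_nu_nx^n=\sum_d\Gamma(x)^d$ has radius of convergence $1/\gamma$, which forces $\Gamma(1/\gamma)=1$. The renewal theorem for the aperiodic law $(\gamma^{-n}\P_k(T=n))_n$ now gives $\gamma^{-n}u_n\to a$. Since $\Gamma(1)\le\P_k(Z_1>0)<1$, we also get $\gamma<1$.

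\medskip

It remains to exclude $\gamma=1$ when $k$ is not regular. In that case we would have $\gamma_0=1$, and the regular initial state $j_0$ would have the same $\gamma$, $r_*$ and $c_*$. This contradicts what we have just proved.
\end{proof}

\section{Proof of Theorems \ref{T:rate} and \ref{T:path}}\label{S:proof}

Write $B_n=\{1\le Z_n\le e^{cn}\}$.

\subsection{The deviation cost}

Lemma \ref{L:slow} with $z=k$ and $y=e^{cn}$ gives
$$\liminf_{n\to\infty}-\frac1n\log\P_k(B_n)\ge\sup_{r\ge0}\{-rc-\log M(r)\}=\chi(c).$$
For the converse, the definition of $\gamma$ provides a state $k'$, equal to $k$ or $j_0$, such that $\liminf\P_k(Z_n=k')^{1/n}\ge\gamma$. For $t\in(0,1)$,
$$\P_k(B_n)\ge\P_k(Z_{[tn]}=k')\,\P_{k'}(1\le Z_{n-[tn]}\le e^{cn}).$$
Let $0<c'<c$. By Proposition \ref{P:lower},
$$\limsup_{n\to\infty}-\frac1n\log\P_k(B_n)\le t\varrho+(1-t)\psi(c'/(1-t)),$$
and the proposition gives the same bound directly for $t=0$. The upper limit is thus at most $\chi(c')$. Letting $c'\uparrow c$ and using the continuity established in Section \ref{S:chi} proves Theorem \ref{T:rate}.\qed

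\subsection{The trajectory}

Part (a) of Theorem \ref{T:path} is Lemma \ref{L:harm} (i). For part (b), put $r=r_c$ and $v=v_c$. Using Lemma \ref{L:gap} when $c\le c_*$, we have
$$0<r<R,\qquad M(r)=\lambda(r),\qquad\theta(r)=v>0 .$$
The exceptional point of Theorem \ref{T:rate} has $r_c=\infty$, so that theorem applies and $\P_k(B_n)=e^{rcn+o(n)}\lambda(r)^n$.

Let $0\le i\le j\le n$ and $r+\eta\in(0,R)$. On $B_n$,
$$(Z_i/Z_j)^\eta\le e^{rcn}\,(Z_0/Z_i)^r\,(Z_i/Z_j)^{r+\eta}\,(Z_j/Z_n)^r .$$
The Markov property and Lemma \ref{L:harm} (iii) give, uniformly in $i$ and $j$,
\begin{equation}\label{E:tilt}
\E_k\big((Z_i/Z_j)^\eta\mid B_n\big)\le e^{o(n)}\big(M(r+\eta)/\lambda(r)\big)^{j-i}.
\end{equation}
Suppose that the expectation is restricted to $\{Z_i,\dots,Z_j>N\}$. Then, by \eqref{E:high}, $M(r+\eta)$ may be replaced by any given $\beta>\lambda(r+\eta)$, provided $N$ is large.

Fix $\epsilon\in(0,v)$, and choose $\eta>0$ so small that $r\pm\eta\in(0,R)$ and
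$$\lambda(r-\eta)<\lambda(r)e^{\eta(v+\epsilon/2)},\qquad\lambda(r+\eta)<\beta:=\lambda(r)e^{-\eta(v-\epsilon/2)}.$$
Then $M(r-\eta)=\lambda(r-\eta)$ and $M(r+\eta)\le\lambda(r)$. Take $N$ adapted to $\beta$ and put $Y_i=\log Z_i$. Each of the following events has conditional probability at most $e^{-\eta\epsilon n/2+o(n)}$, uniformly in $i\le j\le n$:
\begin{itemize}
\item[(1)] $Y_n<cn-\epsilon n$;
\item[(2)] $Y_n-Y_i>v(n-i)+\epsilon n$;
\item[(3)] $Y_j<Y_i-\epsilon n$;
\item[(4)] $Z_i,\dots,Z_n>N$ and $Y_n-Y_i<v(n-i)-\epsilon n$.
\end{itemize}
In each case this is Markov's inequality. For (1) it is applied to $Z_n^{-r}$, using Lemma \ref{L:harm} (iii). For (2) we use \eqref{E:tilt} with $-\eta$, for (3) we use \eqref{E:tilt} with $\eta$, and for (4) its restricted form. The union of these $O(n^2)$ events is thus exponentially unlikely.

Suppose that none of them occurs. By (1) and (2), $Y_i\ge cn-v(n-i)-2\epsilon n$, and we also have $Y_i\ge0$. In the other direction, if $Z_j\le N$ for some $j\in[i,n]$, then $Y_i\le\log N+\epsilon n$ by (3). If not, then $Y_i\le cn-v(n-i)+\epsilon n$ by (4). Since $nf_c(i/n)=(cn-v(n-i))_+$, we obtain
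$$\max_{i\le n}|Y_i-nf_c(i/n)|\le2\epsilon n+\log N .$$
As $\epsilon$ is arbitrary and $f_c$ is Lipschitz, Theorem \ref{T:path} follows.\qed

\section{Proof of Theorem \ref{T:exact}}\label{S:exact}

We cut the path at its last visit to $k$. The remaining piece obeys an estimate of the form \eqref{E:petrov}, which by Lemma \ref{L:gap} stays valid for slopes slightly below $c_*$. A related decomposition of the harmonic moments is used in \cite{GLM17}, and the Fourier transform of $\log Z_n$ is compared with that of $S_n$ in \cite{BDa}. Similar zones occur for asymptotically homogeneous Markov chains \cite{BoKo}.

Throughout this section, $L$ is not constant and the other hypotheses of Theorem \ref{T:exact} hold. We take $\bar r=r_*$ if $c>c_*$, and $\bar r$ as in Lemma \ref{L:gap} if $c\le c_*$. We fix an interval
$$J=[r_1,r_2]\subset(0,\min(\bar r,s))$$
with $r_c$ in its interior. The functions $\lambda$ and $\phi_n$ are extended to complex arguments by the same formulas.

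\subsection{Comparison with the random walk}

\begin{Lem}\label{L:dini}
Let $t_0>0$. There is a nonincreasing function $\delta:[1,\infty)\to[0,\infty)$ such that $\sum_n\delta(e^{\epsilon n})<\infty$ for every $\epsilon>0$, and
$$\big|\E_z\big((z/Z_1)^w;\,Z_1\notin\{0,k\}\big)-\lambda(w)\big|\le\delta(z)$$
for all $z\ge1$ and all $w=r-\ii t$ with $r\in J$ and $|t|\le t_0$.
\end{Lem}

\begin{proof}
Let $m_0=m(\p_0)\ge q_0$ and $X=Z_1/(zm_0)$, so that $(z/Z_1)^w=m_0^{-w}X^{-w}$. Outside the event $\{0<Z_1<zq_0/2\}$ we have
$$\big|(z/Z_1)^w\ind_{\{Z_1>0\}}-m_0^{-w}\big|\le Cq_0^{-s}|X-1| .$$
For $X\ge1/2$ this is the mean value inequality. For $X<1/2$, both terms on the left have modulus at most $(2/q_0)^r$, while $|X-1|>1/2$.

On $\{0<Z_1<zq_0/2\}$ the left-hand side is at most $2(z/Z_1)^r$, so by \eqref{E:bin} this event contributes at most $Cz^{r_2-s}$. Removing the event $\{Z_1=k\}$ costs at most
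$$z^r\P_z(Z_1=k)\le z^r(k/z)^sH_1(z,s)\le Cz^{r_2-s}.$$
Given $\p_0$, the variable $X$ is the average of $z$ independent copies of $\xi$, which has mean $1$. Truncating them at $\sqrt z$ and bounding the variance of the truncated average by $z^{-1/2}$, we get
$$\E_z(|X-1|\mid\p_0)\le z^{-1/4}+2\E_1(\xi;\,\xi>\sqrt z\mid\p_0).$$
So we can take
$$\delta(z)=C\big(z^{r_2-s}+z^{-1/4}+\E_1(q_0^{-s}\xi;\,\xi>\sqrt z)\big),$$
which is summable along geometric sequences by $(\K_s)$.
\end{proof}

Put $b_0(w)=\phi_0(w)=k^{-w}$ and $b_{n+1}(w)=\phi_{n+1}(w)-\lambda(w)\phi_n(w)$, so that
\begin{equation}\label{E:duhamel}
\phi_n(w)=\sum_{j=0}^nb_j(w)\lambda(w)^{n-j}.
\end{equation}

\begin{Lem}\label{L:b}
For every $t_0>0$ there is a nonincreasing summable sequence $(d_j)$ such that
$$|b_j(r-\ii t)|\le d_j\lambda(r)^j\qquad(r\in J,\ |t|\le t_0).$$
Moreover $\lambda(r)^{-n}\phi_n(r)$ converges to $\kappa(r)=\sum_jb_j(r)\lambda(r)^{-j}$, which is continuous and positive on $J$.
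\end{Lem}

\begin{proof}
Choose $\eta>0$ with $r_2+\eta<\bar r$, and put $\epsilon=\theta(r_2+\eta)/3>0$. Let $w=r-\ii t$. We apply the Markov property and Lemma \ref{L:dini}, and distinguish according to whether $Z_n\ge e^{\epsilon n}$:
$$|b_{n+1}(w)|\le\E_k(Z_n^{-r}\delta(Z_n);\A_n)\le\delta(e^{\epsilon n})\phi_n(r)+\delta(1)e^{\eta\epsilon n}\phi_n(r+\eta).$$
Since $\phi_n$ is nonincreasing on the real axis and $\lambda$ is continuous, \eqref{E:rbar} applied on a finite grid gives $\phi_n(r+\eta)\le Ce^{\eta\epsilon n}\lambda(r+\eta)^n$ uniformly for $r\in J$. Also $\lambda(r+\eta)\le\lambda(r)e^{-3\eta\epsilon}$. Hence
\begin{equation}\label{E:b}
|b_{n+1}(w)|\le\delta(e^{\epsilon n})\phi_n(r)+Ce^{-\eta\epsilon n}\lambda(r)^n .
\end{equation}
Taking $w=r$, we see that $\bar\phi_n=\lambda(r)^{-n}\phi_n(r)$ satisfies
$$\bar\phi_{n+1}\le(1+C\delta(e^{\epsilon n}))\bar\phi_n+Ce^{-\eta\epsilon n}.$$
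So $\bar\phi_n$ is bounded, uniformly in $n$ and $r\in J$. Returning to \eqref{E:b}, we can take $d_{n+1}=C(\delta(e^{\epsilon n})+e^{-\eta\epsilon n})$ and $d_0=\max(1,d_1)$. By \eqref{E:duhamel}, $\bar\phi_n\to\kappa(r)$ uniformly on $J$, so $\kappa$ is continuous.

For positivity, write $\bar\phi_n=\E_k^{(r)}(W_n^{-r};\A_n)$ with $W_n=e^{-S_n}Z_n$. This nonnegative martingale has a finite limit $W$. With $\A_\infty=\bigcap_n\A_n$, Fatou's lemma gives
\begin{equation}\label{E:fatou}
\kappa(r)\ge\E_k^{(r)}(W^{-r};\A_\infty).
\end{equation}
A BPRE with $0<\bar L<\infty$ and $\E|\log q|<\infty$ survives with positive probability \cite{SW}. This applies under $\P^{(r)}$, since $\theta(r)>0$ and $m^{-r}|\log q|\le Cq^{-s}$. The state $k$ is transient: from $k$ the chain can die if $j_0<\infty$, and can increase irreversibly if $j_0=\infty$. So on survival there is a last visit to $k$. By the Markov property $\P_k^{(r)}(\A_\infty)>0$, and $\kappa(r)>0$.
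\end{proof}

In the strongly supercritical case, $\A_n=\{Z_1>k\}$ for $n\ge1$. The conditional expectation of $W$ given the first $n$ generations is at most $W_n$, so Jensen's inequality gives the reverse of \eqref{E:fatou}. This proves \eqref{E:const}.

\subsection{Deviations after the take-off}

\begin{Prop}\label{P:llt}
If $L$ is non-lattice, then uniformly for $r\in J$,
$$\P_k(Z_n\le e^{n\theta(r)},\A_n)\sim\kappa(r)\,\frac{e^{-n\psi(\theta(r))}}{r\sigma(r)\sqrt{2\pi n}}.$$
If $L$ is lattice, the same holds with $\asymp$.
\end{Prop}

\begin{proof}
We use the classical smoothing method for local limit theorems \cite[Chapter 10]{Br}. It is enough to consider parameters $\rho_n\to r$ in $J$. Define the measures
$$\nu_n(\d y)=\sigma(\rho_n)\sqrt{2\pi n}\ \lambda(\rho_n)^{-n}\,\E_k\big(Z_n^{-\rho_n};\ \log Z_n-n\theta(\rho_n)\in\d y,\ \A_n\big).$$
Then
\begin{equation}\label{E:nu}
\P_k(Z_n\le e^{n\theta(\rho_n)},\A_n)=\frac{e^{-n\psi(\theta(\rho_n))}}{\sigma(\rho_n)\sqrt{2\pi n}}\int_{(-\infty,0]}e^{\rho_ny}\,\nu_n(\d y).
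\end{equation}
Let $g(y)=\int e^{\ii ty}\hat g(t)\d t$ be an integrable function with $\hat g$ continuous and supported in $[-t_0,t_0]$. Let $\varphi_n(t)=\lambda(\rho_n-\ii t)/\lambda(\rho_n)$ be the characteristic function of $L$ under $\P^{(\rho_n)}$. By \eqref{E:duhamel},
$$\int g\,\d\nu_n=\sum_{j=0}^n\sigma(\rho_n)\sqrt{2\pi n}\int\hat g(t)\,e^{-\ii tn\theta(\rho_n)}\,\frac{b_j(\rho_n-\ii t)}{\lambda(\rho_n)^j}\,\varphi_n(t)^{n-j}\,\d t .$$

Assume that $L$ is non-lattice. A Taylor expansion near $0$ and compactness elsewhere give $\alpha>0$ such that
\begin{equation}\label{E:cf}
|\varphi_n(t)|\le e^{-\alpha t^2}\qquad(|t|\le t_0,\ n\ge1).
\end{equation}
So the $j$-th term has modulus at most $Cd_j\sqrt{n/(n-j+1)}$. The terms with $j>n/2$ contribute at most $Cnd_{[n/2]}$, which tends to $0$ because $(d_j)$ is monotone and summable. The other terms are bounded by $Cd_j$. For fixed $j$, the substitution $t=u/\sqrt n$ and dominated convergence show that the $j$-th term tends to $2\pi\hat g(0)b_j(r)\lambda(r)^{-j}$. Hence
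\begin{equation}\label{E:conv}
\int g\,\d\nu_n\longrightarrow\kappa(r)\int g(y)\,\d y .
\end{equation}
The bounds just used do not change when $g$ is translated. Taking for $g$ a Fej\'er kernel, we get
\begin{equation}\label{E:unif}
\sup_{n,y}\nu_n([y,y+1])<\infty .
\end{equation}
Now apply \eqref{E:conv} to the functions $e^{\ii uy}g_0(y)$, $u\in\mathbb R$, where $g_0(y)=(\sin^2y+\sin^2\pi y)/y^2>0$. By L\'evy's continuity theorem, $g_0\nu_n$ converges weakly to $\kappa(r)g_0(y)\d y$. So $\nu_n$ converges vaguely to $\kappa(r)\d y$. Together with \eqref{E:unif}, this shows that the integral in \eqref{E:nu} tends to $\kappa(r)/r$.

If $L$ is lattice, \eqref{E:cf} and \eqref{E:conv} remain true for $t_0$ small. So does \eqref{E:unif}, which gives the upper bound. For the lower bound, let
$$g_1(y)=(A^2-y^2)\big(\sin(t_0y/4)/y\big)^4 .$$
This function is bounded and integrable, its Fourier transform is supported in $[-t_0,t_0]$, and it is nonpositive outside $[-A,A]$. Its integral is positive for large $A$. Applying \eqref{E:conv} to $g_1(\cdot+A)$ gives $\liminf\nu_n([-2A,0])>0$.
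\end{proof}

\subsection{End of the proof of Theorem \ref{T:exact}}

Assume first that $L$ is non-lattice. Write $x=x_n$, $r=r_c$, $v=\theta(r)=\max(c,c_*)>0$, and
$$F_i=\P(S_i\le x),\qquad G_i=\P_k(Z_i\le e^x,\A_i),\qquad\Sigma_n=\sum_{i=0}^nu_{n-i}F_i .$$
By the Markov property,
\begin{equation}\label{E:last}
\P_k(1\le Z_n\le e^x,\ \tau_n=n-i)=u_{n-i}G_i .
\end{equation}

\medskip\noindent\emph{Localization.} For small $\epsilon>0$, let $I_\epsilon=\{0\le i\le n:|x-vi|\le\epsilon i\}$. There is $\epsilon'>0$ such that $|x-vi|\ge\epsilon'(x+i)$ for $i\notin I_\epsilon$. For such $i$, we apply Markov's inequality with exponent $r'=r+\eta$ if $x<vi$, and $r'=r-\eta$ otherwise. By \eqref{E:rbar},
$$F_i+G_i\le Ce^{r'x}\lambda(r')^ie^{\eta^2i}\le Ce^{rx}\lambda(r)^i\exp\big(-\eta|x-vi|+C'\eta^2i\big),$$
where $C'$ does not depend on the small parameter $\eta$. By \eqref{E:u}, $u_j\le\lambda(r)^j$. Fixing $\eta$ small enough, we obtain $\alpha>0$ such that
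\begin{equation}\label{E:out}
\sum_{i\notin I_\epsilon}u_{n-i}(F_i+G_i)\le Ce^{-\alpha x}\,e^{rx}\lambda(r)^n .
\end{equation}

This is negligible compared with a single term of $\Sigma_n$. If $c>c_*$, take $i=n$. If $c\le c_*$, Lemma \ref{L:gap} provides $j_1$ such that $u_j\ge a\lambda(r)^j/2$ for $j\ge j_1$, and we take $i=\min(n-j_1,[x/v])$. In both cases $x/i\to v$, so \eqref{E:petrov} gives
$$\Sigma_n\ge e^{-o(x)}e^{rx}\lambda(r)^n .$$

For $i\in I_\epsilon$, Proposition \ref{P:llt} and \eqref{E:petrov} give $G_i/F_i=\kappa(\theta^{-1}(x/i))+o(1)$ uniformly. We let $n\to\infty$ and then $\epsilon\to0$. By the continuity of $\kappa(\cdot)$,
\begin{equation}\label{E:tv}
\sum_{i=0}^nu_{n-i}\,|G_i-\kappa(r)F_i|=o(\Sigma_n).
\end{equation}
With \eqref{E:last}, this proves \eqref{E:main}. It also shows that the conditional law of $n-\tau_n$ is within $o(1)$, in total variation, of the law $(u_{n-i}F_i/\Sigma_n)_i$. It remains to evaluate these weights.

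\medskip\noindent\emph{The first zone.} Let $\rho_n\to r$ be defined by $\theta(\rho_n)=x/n$. For $i=n-j\ge1$,
$$i\psi(x/i)\ge-\rho_nx-i\log\lambda(\rho_n)=n\psi(x/n)+j\log\lambda(\rho_n).$$
For fixed $j$, the two sides differ by $O(1/n)$, by Taylor's formula. So \eqref{E:petrov} gives $F_{n-j}/F_n\to\lambda(r)^{-j}$ for fixed $j$, and $F_{n-j}/F_n\le C\lambda(\rho_n)^{-j}$ for $n-j\in I_\epsilon$. Since $u_j\le\gamma^j$ and $\gamma<\lambda(r)$, dominated convergence and \eqref{E:out} yield $\Sigma_n\sim UF_n$. Both assertions of (a) follow.

\medskip\noindent\emph{The second zone.} Here $r=r_*$, $v=c_*$, $\lambda(r)=\gamma$, and $u_j\sim a\gamma^j$ by Lemma \ref{L:gap}. Put
$$\omega_i=\frac{x-vi}{\sigma\sqrt{x/v}},\qquad\Delta=\omega_i-\omega_{i+1}=\frac v{\sigma\sqrt{x/v}}\longrightarrow0 .$$
The function $u\mapsto\psi(u)+ru+\log\gamma$ vanishes at $v$ together with its derivative, and its second derivative there is $1/\sigma^2$. For $i\in I_\epsilon$, \eqref{E:petrov} therefore reads
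$$e^{-rx}\gamma^{-i}F_i=\frac{1+e_i}{rv}\,\frac{\Delta}{\sqrt{2\pi}}\,\exp\big(-(1+e_i')\,\omega_i^2/2\big),$$
where $|e_i|+|e_i'|\le C\epsilon+o(1)$ uniformly in $i$, with $C$ independent of $\epsilon$. We have
$$e^{-rx}\gamma^{-n}u_{n-i}F_i=(\gamma^{i-n}u_{n-i})\,(e^{-rx}\gamma^{-i}F_i).$$
The first factor is at most $1$ and tends to $a$ as $n-i\to\infty$. The second is $O(\Delta)$, so any bounded number of indices may be neglected. The constraint $i\le n$ means $\omega_i\ge\omega_n$, and $\omega_n\to-y$. We recognize a Riemann sum. Using \eqref{E:out}, and letting $n\to\infty$ and then $\epsilon\to0$, we get for every $b\in(-y,\infty]$
$$e^{-rx}\gamma^{-n}\sum_{i\le n,\ \omega_i\le b}u_{n-i}F_i\ \longrightarrow\ \frac a{rv}\big(\Phi(b)-\Phi(-y)\big).$$
The value $b=\infty$ gives the equivalent in (b). The other values give the limit law of $\omega_{n-\tau_n}$, which is the normalized take-off time of the statement.

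\medskip

If $L$ is lattice, the localization step is unchanged, while \eqref{E:petrov} and Proposition \ref{P:llt} hold up to bounded factors. The same computations give the three estimates with $\asymp$.\qed

\end{document}
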